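\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Fbar}{\overline F}
\newcommand{\Xbar}{\overline X}
\newcommand{\nablabar}{\overline\nabla}
\newcommand{\betahat}{\widehat\beta}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Ceresa Normal Function has Maximal Rank]
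{A Short Proof that the Ceresa Normal Function has Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\ge 3$. A point $x\in C$ determines an Abel--Jacobi embedding $\mu_x : C\to\Jac C$, and with it the {\em Ceresa cycle} \cite{ceresa}
$$
Z_{C,x} := (\mu_x)_\ast C-\iota_\ast(\mu_x)_\ast C,
$$
where $\iota$ is multiplication by $-1$. This cycle bounds, so it defines a point of the intermediate jacobian of $H_3(\Jac C)$. Its image in the intermediate jacobian of the primitive quotient of $H_3(\Jac C)$ is independent of $x$ \cite{pulte}. Letting $C$ vary, one obtains the {\em Ceresa normal function} $\nu$ over the moduli space $\cM_g$.

The real tori underlying these intermediate jacobians form a local system. Locally, then, $\nu$ is a map into one fixed torus. The {\em rank} of $\nu$ is half the generic real rank of this map.

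\begin{bigtheorem}[Gao--Zhang, Hain]
\label{thm:main}
If $g\ge 3$, the Ceresa normal function has rank $3g-3=\dim\cM_g$.
\end{bigtheorem}

The same then holds for the Gross--Schoen cycle, whose normal function is $3\nu$ by \cite[Prop.~2.9]{cvg}.

Gao and Zhang \cite{gao-zhang} deduce Theorem~\ref{thm:main} from the mixed Ax--Schanuel theorem and the definability of mixed period maps. In \cite{gao-zhang:rank} they extend their method to all admissible normal functions of weight $-1$. Kerr and Tayou \cite{kerr-tayou} also use Ax--Schanuel to study the generic rank. Hain \cite{hain:rank} argues by induction on $g$. His base case applies a theorem of Collino and Pirola to the Klein quartic. His inductive step uses limit mixed Hodge structures, N\'eron models, relative completion of mapping class groups and a theorem on real biextensions.

The proof given here needs none of these tools, and it treats all genera at once. Lift $\nu$ to a real analytic function $\beta$ on Teichm\"uller space. It extends to a function $\betahat(s,t)$ that is holomorphic in $s$ and antiholomorphic in $t$. Any upper bound on the rank of $\nu$ then bounds the rank of $\partial\betahat/\partial s$, even off the diagonal. Moving $t$ alone by the Torelli group shows that it also bounds the rank of the derivative, mod $F^0$, of {\em every} local holomorphic section of the Hodge bundle $F^0$. It remains only to write down one section whose derivative has rank $3g-3$.

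The idea of separating the holomorphic and antiholomorphic variables, so that monodromy can act on them independently, is due to Andr\'e, Corvaja and Zannier \cite[\S2.2]{acz}. They used it to bound the rank of a section of an abelian scheme from below by that of a contracted Kodaira--Spencer map. Proposition~\ref{prop:bound} is a version of their bound for intermediate jacobians. The monodromy computation goes back to Johnson \cite{johnson:homom,johnson:survey}, and its relation to $\nu$ is explained in \cite{hain:msri}. What this note adds is the observation that these two ideas reduce Theorem~\ref{thm:main} to linear algebra, and the vector (\ref{eqn:lambda}) that solves the linear algebra problem. All three steps are proved in full.

The earlier papers contain further results that are not reproved here, such as the algebraicity of the Betti strata \cite{gao-zhang} and the formula for the Green--Griffiths invariant in genus 3 \cite{hain:rank}.

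\subsection{Overview}

Part~\ref{part:normal} establishes the lower bound for the rank. Part~\ref{part:ceresa} applies it to the Ceresa cycle. Beyond elementary topology and function theory, we use the following classical facts.
\begin{enumerate}

\item Hodge filtrations vary holomorphically in smooth projective families, as do the Abel--Jacobi invariants of families of homologically trivial cycles \cite{griffiths}.

\item The Teichm\"uller space of pointed genus $g$ curves is a contractible complex manifold. It carries a universal curve, and the mapping class group acts on it holomorphically \cite[Ch.~XV]{acg}. This group surjects onto $\Sp_g(\Z)$ \cite[Ch.~6]{farb-margalit}.

\item At a non-hyperelliptic curve $C$, the derivative of the period map has rank $3g-3$. Indeed, its transpose is the multiplication map $S^2H^0(\Omega_C)\to H^0(\Omega_C^{\otimes 2})$, which is onto by Max Noether's theorem \cite[Ch.~XI]{acg}.

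\end{enumerate}

\subsection{Conventions}

We work over $\C$ and treat $\cM_g$ as an orbifold. The holomorphic tangent space of a complex manifold $X$ at $s$ is $T_sX$. The same manifold with the conjugate complex structure is $\Xbar$.

\part{Normal functions}
\label{part:normal}

In this part $X$ is a connected and simply connected complex manifold, and $V_\Z$ is a lattice that underlies a variation of Hodge structure of weight $-1$ over $X$. Write $V=V_\Z\otimes\C$, and let $F_s\subset V$ be the term $F^0$ of the Hodge filtration at $s\in X$. Thus $F_s$ varies holomorphically and $V=F_s\oplus\Fbar_s$.

\section{The rank of a normal function}

Let $\nu$ be a holomorphic section of the family of intermediate jacobians
$$
V/(V_\Z+F_s)\cong V_\R/V_\Z .
$$
Since $X$ is simply connected, $\nu$ lifts to a continuous map $\beta : X\to V_\R$. That $\nu$ is holomorphic means that, locally, there is a holomorphic $V$-valued function $v$ with $v(s)\in\beta(s)+F_s$. We call $v$ a {\em local holomorphic lift}. The map $\beta$ is real analytic, as $\beta(s)$ is the first component of $v(s)$ in $V=V_\R\oplus F_s$.

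\begin{definition}
The rank $\rank_s\nu$ of $\nu$ at $s$ is half the real rank of $(d\beta)_s$. The rank of $\nu$ is $\rank\nu=\max_s\rank_s\nu$.
\end{definition}

This is the rank of \cite{hain:rank} and the Betti rank of \cite{gao-zhang}. The maximum is attained on the complement of a proper real analytic subset.

\begin{lemma}
\label{lem:del}
The complex rank of $(\partial\beta)_s : T_sX\to V$ is $\rank_s\nu$.
\end{lemma}

\begin{proof}
Locally $\beta=v+\sum c_j\sigma_j$, where $(\sigma_j)$ is a holomorphic frame of $F$ and the $c_j$ are smooth functions. So $(\overline\partial\beta)_s$ takes values in $F_s$. As $\beta$ is real, $(\partial\beta)_s$ takes values in $\Fbar_s$. The lemma follows because $d\beta\equiv\partial\beta \bmod F_s$, and both $V_\R$ and $\Fbar_s$ map bijectively to $V/F_s$.
\end{proof}

\section{Monodromy and the rank}

For $o\in X$ and $\lambda\in F_o$, define
$$
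\nablabar\lambda : T_oX\to V/F_o
$$
by extending $\lambda$ to a local holomorphic section of $F$, differentiating at $o$, and reducing mod $F_o$. By the Leibniz rule, the choice of extension does not matter. Note that $\nablabar\lambda$ does not involve $\nu$.

\begin{definition}
A vector $\tau\in V_\Z$ is a {\em translation} of $\nu$ if there is an automorphism $\gamma$ of $X$ such that $F_{\gamma(s)}=F_s$ and $\beta(\gamma(s))=\beta(s)+\tau$ for all $s\in X$.
\end{definition}

The translations form a subgroup of $V_\Z$.

\begin{proposition}[cf.\ {\cite[\S2.2]{acz}}]
\label{prop:bound}
If the translations of $\nu$ span $V$, then $\rank\nu\ge\rank\nablabar\lambda$ for all $o\in X$ and all $\lambda\in F_o$.
\end{proposition}

\begin{proof}
Set $r=\rank\nu$ and
$$
U=\{(s,t)\in X\times\Xbar : V=F_s\oplus\Fbar_t\}.
$$
This set contains the diagonal. Its complement is locally the zero set of a holomorphic determinant, so $U$ is open and connected. For $(s,t)\in U$, let $\pi_{s,t}$ be the projection of $V$ onto $F_s$ along $\Fbar_t$. It is holomorphic on $U$.

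The affine subspaces $\beta(s)+F_s$ and $\beta(t)+\Fbar_t$ meet in exactly one point, namely
\begin{equation}
\label{eqn:betahat}
\betahat(s,t)=\beta(s)+\pi_{s,t}\big(\beta(t)-\beta(s)\big).
\end{equation}
If $v$ and $w$ are local holomorphic lifts of $\nu$ near $s$ and $t$, these subspaces are also $v(s)+F_s$ and $\overline{w(t)}+\Fbar_t$. Hence
$$
\betahat(s,t)=v(s)+\pi_{s,t}\big(\overline{w(t)}-v(s)\big),
$$
which shows that $\betahat$ is holomorphic on $U\subseteq X\times\Xbar$.

Let $D(s,t) : T_sX\to V$ be the derivative of $\betahat$ in the first variable. Since $\betahat(s,s)=\beta(s)$ and $\betahat$ is antiholomorphic in $t\in X$, we have $D(s,s)=(\partial\beta)_s$. By Lemma~\ref{lem:del}, the holomorphic tensor $\Lambda^{r+1}D$ vanishes on the diagonal. A convergent power series $f(z,z')$ with $f(z,\bar z)\equiv 0$ is zero. So $\Lambda^{r+1}D$ vanishes near the diagonal, and therefore on all of $U$. That is,
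\begin{equation}
\label{eqn:off-diagonal}
\rank D(s,t)\le r\quad\text{for all }(s,t)\in U.
\end{equation}

Now fix $o\in X$. For $\lambda\in V$, let $L(\lambda) : T_oX\to V$ be the derivative at $o$ of $s\mapsto\pi_{s,o}(\lambda)$. It is linear in $\lambda$. Let $\tau$ be a translation, with corresponding automorphism $\gamma$. Since $F_{\gamma(o)}=F_o$, the point $(s,\gamma(o))$ lies in $U$ when $s$ is near $o$, and (\ref{eqn:betahat}) gives
$$
\betahat(s,\gamma(o))=\betahat(s,o)+\pi_{s,o}(\tau).
$$
Differentiating at $s=o$ and using (\ref{eqn:off-diagonal}), we obtain
\begin{equation}
\label{eqn:affine}
\rank\big(D(o,o)+L(\tau)\big)\le r.
\end{equation}
This is a Zariski closed condition on $\tau\in V$. The translations contain the $\Z$-span of a basis of $V$, so they are Zariski dense. Thus (\ref{eqn:affine}) holds for every $\tau\in V$. Put $\tau=\lambda/\epsilon$, multiply by $\epsilon$, and let $\epsilon\to 0$ to get $\rank L(\lambda)\le r$.

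Finally, if $\lambda\in F_o$, then $s\mapsto\pi_{s,o}(\lambda)$ is a local holomorphic section of $F$ that extends $\lambda$. So $\nablabar\lambda$ is the reduction of $L(\lambda)$ mod $F_o$, and it too has rank at most $r$.
\end{proof}

\part{The Ceresa cycle}
\label{part:ceresa}

From now on $g\ge 3$ and $\nu$ is the Ceresa normal function. We check that its translations span $V$, and then find a vector $\lambda$ for which $\nablabar\lambda$ has rank $3g-3$.

\section{Monodromy of the Ceresa normal function}

\subsection{Setup}

Fix a closed oriented surface $\Sigma$ of genus $g$ and a point $x\in\Sigma$. Set $H=H_1(\Sigma;\Z)$ and $\bT=H_\R/H$, so that $H_k(\bT;\Z)=\Lambda^kH$. Let $\theta=\sum\ba_j\wedge\bb_j$, where $\ba_1,\dots,\ba_g,\bb_1,\dots,\bb_g$ is a symplectic basis of $H$.

Take $X$ to be the Teichm\"uller space of $(\Sigma,x)$. A point $s\in X$ is a pointed curve $(C_s,x_s)$ together with an isotopy class of markings, that is, of orientation preserving diffeomorphisms $m:(\Sigma,x)\to(C_s,x_s)$. The map $X\to\cM_g$ is a surjective submersion, so pulling $\nu$ back to $X$ does not change its rank.

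The marking identifies $H_1(C_s;\Z)$ with $H$ and the real torus underlying $\Jac C_s$ with $\bT$. Let $B_s\subset H_\C$ be $F^0H_1(C_s)$. We are in the setting of Part~\ref{part:normal}, with
$$
V_\Z=\Lambda^3H/(\theta\wedge H)\quad\text{and}\quad
F_s=\text{the image of }\Lambda^2B_s\wedge H_\C\text{ in }V.
$$
To compute $\nu(s)$, choose a 3-chain $\Gamma$ in $\bT$ whose boundary is $Z_{C_s,x_s}$. Integration over $\Gamma$ is an element of
$$
\big(F^2H^3(\Jac C_s)\big)^\vee=\Lambda^3H_\C/(\Lambda^2B_s\wedge H_\C).
$$
Its image in $V/F_s$ is a lift of $\nu(s)$.

\subsection{The Johnson homomorphism}

Let $\phi$ be an orientation preserving diffeomorphism of $(\Sigma,x)$ that acts trivially on $H$. Choose a map $\mu:(\Sigma,x)\to(\bT,0)$ that induces the identity of $H$. As $\bT$ is aspherical, there is a based homotopy $K:[0,1]\times\Sigma\to\bT$ from $\mu$ to $\mu\circ\phi$. It factors through the mapping torus of $\phi$, and so defines a class
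$$
\tau(\phi):=[K]\in H_3(\bT;\Z)=\Lambda^3H.
$$
This class does not depend on $\mu$ or $K$. Indeed, the map from the mapping torus to $\bT$ is determined up to homotopy by its effect on $\pi_1$, and it abelianizes $\pi_1(\Sigma,x)$ and kills the loop $[0,1]\times\{x\}$. This is one of Johnson's descriptions \cite{johnson:survey} of his homomorphism. The next two lemmas are well known; see \cite{hain:msri} and \cite{johnson:homom}, respectively.

\begin{lemma}
\label{lem:monodromy}
The image of $2\tau(\phi)$ in $V_\Z$ is a translation of $\nu$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the automorphism of $X$ that replaces a marking $m$ by $m\circ\phi$. Since $\phi$ acts trivially on $H$, we have $F_{\gamma(s)}=F_s$.

Join $s$ to $\gamma(s)$ by a smooth path $s(u)$, $0\le u\le 1$. Along it, choose smoothly varying markings $m_u$ with $m_1=m_0\circ\phi$. Composing $m_u$ with the Abel--Jacobi map of $(C_{s(u)},x_{s(u)})$ gives a homotopy $K$ as above. Let $K_u$ be the 3-chain obtained by restricting $K$ to $[0,u]\times\Sigma$. If the boundary of $\Gamma$ is the Ceresa cycle at $s$, then the boundary of $\Gamma+K_u-\iota_\ast K_u$ is the Ceresa cycle at $s(u)$. Integration over these chains is a continuous lift of $\nu$ along the path. So, mod $F_{s(u)}$, it differs from $\beta(s(u))$ by a constant element of $V_\Z$. Since $\iota$ acts as $-1$ on $H_3(\bT)$,
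$$
\beta(\gamma(s))-\beta(s)=[K]-\iota_\ast[K]=2\tau(\phi)
$$
in $V/F_s$. Both sides are real, so they are equal in $V_\R$.
\end{proof}

\begin{lemma}[Johnson]
\label{lem:johnson}
The classes $\tau(\phi)$ span $\Lambda^3H_\Q$.
\end{lemma}

\begin{proof}
Take any symplectic basis of $H$. It is represented by a standard system of curves, because the mapping class group surjects onto $\Sp_g(\Z)$. So we can write $\Sigma$ as the union of two disjoint subsurfaces $\Sigma_0$, $\Sigma_1$ and two annuli, each of which joins $\Sigma_0$ to $\Sigma_1$, in such a way that
\begin{itemize}
\item $x$ is an interior point of $\Sigma_0$;
\item $\Sigma_1$ has genus 1 and contains the curves $\ba_1$ and $\bb_1$;
\item each annulus has coordinates $(y,z)\in\R/\Z\times[0,1]$ in which the $y$-circles have class $\ba_2$.
\end{itemize}
Let $\rho:\Sigma\to[0,1]$ be a smooth function that is $0$ near $\Sigma_0$, is $1$ near $\Sigma_1$, and depends only on $z$ on each annulus. Define $\phi$ to be $(y,z)\mapsto(y+\rho,z)$ on the annuli and the identity elsewhere.

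By the homotopy extension property, we may choose $\mu$ so that $\mu(y,z)=y\,\ba_2$ on both annuli. Then
$$
K(u,p)=\mu(p)+u\rho(p)\,\ba_2
$$
is a based homotopy from $\mu$ to $\mu\circ\phi$. In particular, $\phi$ acts trivially on $H$. Over $\Sigma_0$ the map $K$ is independent of $u$, and over the annuli its image is a circle. These pieces contribute nothing to $[K]$. The restriction of $\mu$ to $\Sigma_1$ factors through the closed genus 2 surface obtained by gluing the two boundary circles of $\Sigma_1$ to each other. It is therefore a 2-cycle of class $\ba_1\wedge\bb_1+\ba_2\wedge h$ for some $h\in H$. The homotopy translates this cycle once around the circle $\ba_2$, so
$$
\tau(\phi)=\ba_2\wedge(\ba_1\wedge\bb_1+\ba_2\wedge h)=\ba_1\wedge\bb_1\wedge\ba_2 .
$$

Thus the span contains $\ba_1\wedge\bb_1\wedge\ba_2$ for every symplectic basis. Replacing $\bb_1$ and $\bb_3$ by $\bb_1+\ba_3$ and $\bb_3+\ba_1$ and subtracting, we see that it also contains $\ba_1\wedge\ba_2\wedge\ba_3$ for every symplectic basis. Up to sign, every basis monomial of $\Lambda^3H$ is obtained from one of these two by permuting the indices and making substitutions $(\ba_j,\bb_j)\mapsto(\bb_j,-\ba_j)$.
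\end{proof}

\section{Linear algebra}
\label{sec:lin-alg}

Fix $o\in X$. Set $B=B_o$ and $A=\overline{B}$. These are complementary Lagrangian subspaces of $H_\C$, and
\begin{equation}
\label{eqn:quotient}
V/F_o=\frac{B\otimes\Lambda^2A}{\theta\wedge A}\oplus\Lambda^3A.
\end{equation}
Call a linear map $N:B\to A$ {\em symmetric} if its graph is Lagrangian. Equivalently, $N$ lies in $\mathfrak{sp}(H_\C)$ when it is extended by zero on $A$. Such an $N$ acts on $\Lambda^3H_\C$ as a derivation.

Choose bases $(e_i)$ of $A$ and $(f_i)$ of $B$ that are dual under the intersection pairing, and index them by $i\in\Z/g$. Set
\begin{equation}
\label{eqn:lambda}
\lambda=\sum_{i\in\Z/g}f_i\wedge f_{i+1}\wedge e_{i+2}.
\end{equation}
Writing $n_i=Nf_i\in A$, we have
\begin{equation}
\label{eqn:Nlambda}
N\lambda=\sum_{i\in\Z/g}f_i\wedge\big(n_{i+1}\wedge e_{i+2}-n_{i-1}\wedge e_{i+1}\big)\in B\otimes\Lambda^2A.
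\end{equation}

\begin{lemma}
\label{lem:injective}
If $N$ is symmetric and $N\lambda\in\theta\wedge A$, then $N=0$.
\end{lemma}

\begin{proof}
Suppose that $N\lambda=\theta\wedge a$. The contraction
$$
c:\Lambda^3H_\C\to H_\C,\quad
u\wedge v\wedge w\mapsto(u\cdot v)w+(v\cdot w)u+(w\cdot u)v
$$
commutes with $\mathfrak{sp}(H_\C)$ and takes $\theta\wedge a$ to $(g-1)a$. It kills $\lambda$, because $i$, $i+1$ and $i+2$ are distinct mod $g$. So $(g-1)a=Nc(\lambda)=0$, and hence $N\lambda=0$. By (\ref{eqn:Nlambda}),
\begin{equation}
\label{eqn:relation}
n_{i+1}\wedge e_{i+2}=n_{i-1}\wedge e_{i+1}\quad\text{for all }i.
\end{equation}
Wedging with $e_{i+1}$ and with $e_{i+2}$ shows that $n_{i+1}$ and $n_{i-1}$ both lie in the span $\langle e_{i+1},e_{i+2}\rangle$. Consequently
$$
n_i\in\langle e_i,e_{i+1}\rangle\cap\langle e_{i+2},e_{i+3}\rangle\quad\text{for all }i.
$$
If $g\ge 4$, this intersection is zero. If $g=3$, we get $n_i=k_ie_i$ with $k_i\in\C$, and (\ref{eqn:relation}) becomes $k_{i+1}=-k_{i+2}$. Applying this three times gives $k_i=-k_i$. In both cases $N=0$.
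\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Choose $o\in X$ so that $C_o$ is not hyperelliptic, which is possible as $g\ge 3$, and keep the notation of Section~\ref{sec:lin-alg}. For $s$ near $o$, the Lagrangian subspace $B_s$ is the graph of a symmetric map $P_s:B\to A$, with $P_o=0$. The holomorphic function $P$ is the period map in local coordinates. By Noether's theorem, $(dP)_o$ has rank $3g-3$.

Denote the image of the vector (\ref{eqn:lambda}) in $F_o$ also by $\lambda$. It extends to the local holomorphic section
$$
s\mapsto\sum_{i\in\Z/g}(f_i+P_sf_i)\wedge(f_{i+1}+P_sf_{i+1})\wedge e_{i+2}
$$
of $F$. The derivative of this section along $\xi\in T_oX$ is $N\lambda$, where $N=(dP)_o(\xi)$ is symmetric. By (\ref{eqn:quotient}) and Lemma~\ref{lem:injective}, $N\lambda$ vanishes in $V/F_o$ only if $N=0$. So $\nablabar\lambda$ has the same kernel as $(dP)_o$, and therefore has rank $3g-3$.

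By Lemmas~\ref{lem:monodromy} and \ref{lem:johnson}, the translations of $\nu$ span $V$. Proposition~\ref{prop:bound} now gives $\rank\nu\ge 3g-3$. The reverse inequality holds because $\nu$ is pulled back from $\cM_g$. \qed

\end{document}
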